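\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Leray's plane exterior problem at every Reynolds number
for a stratified fluid and on the $\beta$-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider steady viscous flow past a body in the plane. For a homogeneous fluid it is unknown whether the velocity at infinity can be prescribed when the Reynolds number is large. We solve this problem for a stably stratified fluid and on the $\beta$-plane, however weak the stratification or the $\beta$-effect may be. Every limit of Leray's invading domain solutions attains the prescribed horizontal velocity, which may be zero. No smallness or symmetry is assumed. Moreover, every solution with finite Dirichlet integral and zero fluxes converges at infinity. Its leading term is an explicit self-similar wake, of the kind predicted by Long, which decays like $|x|^{-2/3}$ in the first case and like $|x|^{-3/4}$ in the second. We deduce an energy identity and a Liouville theorem, and we construct steady motions of a body towed by an arbitrary force.

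\noindent MSC: 35Q35, 76D05, 76D25, 76D50

\noindent Keywords: Exterior problem, Invading domains, Stratified fluid, $\beta$-plane, Wake.
\end{abstract}

\section{Introduction}\label{intro}

This paper is about the steady flow of a viscous incompressible fluid past a plane body, in the presence of a restoring force against displacements across the stream. We write $z=(x,y)$ and $\nabla^\perp=(\partial_y,-\partial_x)$, and normalize the viscosity to $1$. The velocity $u$, the stream function $\psi$, the pressure $p$ and the temperature disturbance $\theta$ satisfy
\begin{gather}
u\cdot\nabla u=\Delta u-\nabla p+(N\theta+\beta\psi)e_2+f,\qquad u=\nabla^\perp\psi,\label{mom}\\
u\cdot\nabla\theta+Nu_2=\kappa\Delta\theta+h\label{heat}
\end{gather}
in an exterior domain $\Omega\subset\R^2$. The boundary conditions are
\begin{gather}
u=a,\qquad\text{and either}\quad\theta=b\quad\text{or}\quad\kappa\partial_n\theta=b\qquad\text{on }\partial\Omega,\label{bc}\\
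u(z)\to\lambda e_1,\qquad\theta(z)\to0\qquad\text{as }|z|\to\infty.\label{inf}
\end{gather}
Here $n$ is the unit normal pointing into the body, and $|\lambda|$ plays the role of the Reynolds number. We treat two cases:
\begin{align*}
&\text{case (i)}&&N>0,\quad\kappa>0,\quad\beta=0;\\
&\text{case (ii)}&&\beta\ne0,\quad N=0,\quad\theta=h=b=0.
\end{align*}
Case (i) is the Boussinesq system around a linear stable stratification with buoyancy frequency $N$. An insulated body corresponds to $\partial_n\theta=-Nn_2$. In case (ii) the vorticity obeys $u\cdot\nabla\omega+\beta u_2=\Delta\omega+\operatorname{curl}f$, which is the Navier-Stokes system on the $\beta$-plane. This case also yields stratified flows without heat diffusion, see Remark \ref{rem-nondiff}.

For $N=\beta=0$ the problem goes back to Leray \cite{Le}. He solved it in large disks, bounded the Dirichlet integral independently of the radius, and passed to the limit. In the plane such a bound does not preserve the condition at infinity. Solvability for every $\lambda$ is still unknown and appears in the list of Yudovich \cite{Yu}. Finn and Smith \cite{FS} constructed solutions for small $\lambda\neq0$, and Korobkov and Ren \cite{KR} proved that Leray's limits attain $\lambda e_1$ in that regime. Recently Zhang \cite{Zh} reached the same conclusion whenever the upper limit of the approximate Dirichlet integrals is less than $8\pi\lambda^2$.

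Building on Gilbarg and Weinberger \cite{GW} and Amick \cite{Am}, Korobkov, Pileckas and Russo \cite{KPR} showed that every solution with finite Dirichlet integral has some limit at infinity. It is open whether a solution with zero boundary value and zero limit must vanish. For compactly supported forces in the whole plane, Guillod, Korobkov and Ren \cite{GKR} obtained the prescribed limit when $\lambda$ is large compared with the force, and when both $\lambda$ and the net force vanish. See Watanabe \cite{Wa} for small forces with unbounded support.

In a stratified fluid, a body moving horizontally disturbs the fluid far upstream. Long \cite{Lo1,Lo2} described this wake by similarity solutions. Janowitz \cite{Ja}, List \cite{Li}, and Robertson, Seinfeld and Leal \cite{RSL} computed the response of the linearized equations to line sources of momentum or heat. The similarity equation of case (ii) was studied by Gill and Smith \cite{GS}. These works are linear or formal. We know of no existence theorem for \eqref{mom}--\eqref{inf} with large data, and of no proof that the linear wakes describe nonlinear flows.

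Our purpose is to supply both. Theorem \ref{thm-ex} shows that Leray's method succeeds for all $\lambda\in\R$, all shapes and data of any size. Theorem \ref{thm-wake} determines the far field of every solution with finite Dirichlet integral, and Corollary \ref{cor} gives the Liouville theorem. In Theorem \ref{thm-tow} the force on the body is prescribed instead of its speed. Our constants degenerate as $N\to0$ or $\beta\to0$, so the classical problem is not settled here.

The proof reads the equations as formulas for their lowest order terms. Equation \eqref{heat}, or the vorticity equation in case (ii), expresses $u_2$ through gradients that are controlled by the Dirichlet integral. Since $\partial_xu=(-\partial_yu_2,\partial_xu_2)$, the variable $x$ then behaves like time in a parabolic equation. The parabolic embedding $L^\infty_xL^2_y\cap L^2_x\dot H^1_y\subset L^6$ of \cite[Chapter II]{LSU} gives a bound for $\|u-\lambda e_1\|_6$. Convection enters this bound only through the cube root of the same norm, and this is why no smallness is needed. To pass from $L^6$ to the wake, we first improve summability and then prove pointwise decay. This order of argument is familiar from the theory of Oseen wakes \cite[Chapters X and XII]{Ga}.

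Section \ref{res} states the results. Section \ref{pre} contains an embedding lemma and bounds for the fundamental solution. The $L^6$ estimate is derived in Section \ref{six}. Sections \ref{pr1}--\ref{pr3} prove the three theorems.

\section{Results}\label{res}

\subsection{Setting}

Let $\Omega=\R^2\setminus\overline{\B}$, where $\B$ is a finite union of smooth, bounded, simply connected domains with disjoint closures. We allow $\B=\emptyset$. We assume
\begin{equation}
f,h\in C_0^\infty(\overline\Omega),\qquad a,b\in C^\infty(\partial\Omega),\qquad\int_\Sigma a\cdot n\,ds=0\label{data}
\end{equation}
for each component $\Sigma$ of $\partial\Omega$. If the Neumann condition is chosen in \eqref{bc}, we also assume $a\cdot n=0$.

We denote by $B_R(z)$ the open disk of radius $R$ about $z$, and set $B_R=B_R(0)$ and $\Omega_R=\Omega\cap B_R$. Fix $R_0$ such that $B_{R_0}$ contains $\overline\B$ and the supports of $f$ and $h$. The norm of $L^q(D)$ is $\|\cdot\|_{q,D}$. When no domain is indicated, norms and integrals are taken over $\R^2$.

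A \emph{$D$-solution} is a solution of \eqref{mom}--\eqref{heat}, smooth on $\overline\Omega$, with $\nabla u,\nabla\theta\in L^2(\Omega)$. No condition at infinity is included. Since $\psi$ is single valued, $u$ has zero flux through each component of $\partial\Omega$.

For $R\ge R_0+6$, the \emph{truncated problem} consists of \eqref{mom}--\eqref{heat} in $\Omega_R$, of \eqref{bc}, and of
\begin{equation}
u=\lambda e_1,\qquad\theta=0\qquad\text{on }\partial B_R.\label{outer}
\end{equation}

The horizontal momentum and the heat that a $D$-solution receives are
\begin{equation}
\begin{split}
\mathcal M&=\int_\Omega f_1\,dz-\mathcal D,\qquad
\mathcal D=\int_{\partial\Omega}\big(pn_1-\partial_nu_1+u_1\,u\cdot n\big)\,ds,\\
\mathcal H&=\int_\Omega h\,dz+\int_{\partial\Omega}\big(\kappa\partial_n\theta-(\theta+Ny)\,u\cdot n\big)\,ds.
\end{split}\label{MH}
\end{equation}
If $u=0$ on $\partial\Omega$, then $\mathcal D$ is the drag on the body. Adding a function of $y$ to $p$ does not change $\mathcal D$, because
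\begin{equation}
\int_\Sigma g(y)\,n_1\,ds=0\qquad\text{for every closed curve }\Sigma.\label{gy}
\end{equation}

\subsection{Wake profiles}

Put $m=3$ in case (i) and $m=4$ in case (ii). The natural distance is
\[
\rho(z)=|x|^{1/m}+|y|.
\]
It satisfies the triangle inequality, and $\{\rho\le R\}$ has area $cR^{m+1}$. For $x\neq0$ we define in case (i)
\begin{equation}
\begin{split}
U(z)&=\frac1{2\pi N}\int_0^\infty\eta\,e^{-\sqrt\kappa\,\eta^3|x|/N}\cos(\eta y)\,d\eta,\\
V(z)&=\frac{\sgn x}{2\pi N}\int_0^\infty\eta\,e^{-\sqrt\kappa\,\eta^3|x|/N}\sin(\eta y)\,d\eta,
\end{split}\label{prof1}
\end{equation}
and in case (ii)
\begin{equation}
U(z)=\frac{\mathbf 1_{\{\beta x<0\}}}{\pi|\beta|}\int_0^\infty\eta^2e^{-\eta^4|x/\beta|}\cos(\eta y)\,d\eta.\label{prof2}
\end{equation}
These functions are homogeneous of degree $1-m$ under $(x,y)\mapsto(t^mx,ty)$. They extend smoothly to $\R^2\setminus\{0\}$, see the proof of Lemma \ref{lem-ker}.

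\subsection{Main theorems}

All statements hold in both cases (i) and (ii).

\begin{theorem}\label{thm-ex}
Let $\lambda\in\R$ and assume \eqref{data}. The truncated problem has a smooth solution for every $R\ge R_0+6$. All its smooth solutions satisfy
\begin{equation}
\|\nabla u\|_{2,\Omega_R}+\|\nabla\theta\|_{2,\Omega_R}+\|u-\lambda e_1\|_{6,\Omega_R}+\|\theta\|_{6,\Omega_R}\le C\label{unif}
\end{equation}
with $C$ independent of $R$. Every sequence of them with $R\to\infty$ has a subsequence converging weakly in $H^1_{\rm loc}(\overline\Omega)$. Every such limit is a $D$-solution that satisfies \eqref{bc} and, uniformly in direction, \eqref{inf}.
\end{theorem}

\begin{theorem}\label{thm-wake}
For every $D$-solution there are constants $\lambda,\theta_\infty\in\R$ such that, as $\rho=\rho(z)\to\infty$, we have $u_2=O(\rho^{2-2m})$ and
\begin{align*}
&\text{\rm case (i)}&u_1&=\lambda+\sqrt\kappa\,\mathcal MU+\mathcal HV+O(\rho^{-3}),\\
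&&\theta&=\theta_\infty-\mathcal MV+\kappa^{-1/2}\mathcal HU+O(\rho^{-3}),\\
&\text{\rm case (ii)}&u_1&=\lambda+\mathcal MU+O(\rho^{-4}).
\end{align*}
\end{theorem}

\begin{corollary}\label{cor}
Let $f=0$, $h=0$ and $a=0$. Every $D$-solution of \eqref{mom}--\eqref{inf} satisfies
\begin{equation}
\|\nabla u\|_{2,\Omega}^2+\kappa\|\nabla\theta\|_{2,\Omega}^2=\lambda\mathcal D+\kappa\int_{\partial\Omega}\theta\,\partial_n\theta\,ds,\label{en}
\end{equation}
where the terms with $\theta$ are absent in case {\rm(ii)}. Suppose also that $b=0$. If $\lambda=0$, then $u=0$ and $\theta=0$. If $\lambda\ne0$ and $\B\neq\emptyset$, then $\lambda\mathcal D>0$.
\end{corollary}

\begin{remark}
In the last situation the wake is really present. For instance, \eqref{prof1} and \eqref{prof2} give
\begin{align*}
&\text{\rm case (i)}&u_1(x,0)-\lambda&\sim-\frac{\Gamma(2/3)}{6\pi}\Big(\frac{\sqrt\kappa}{N}\Big)^{1/3}\mathcal D\,|x|^{-2/3}&&(x\to\pm\infty),\\
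&\text{\rm case (ii)}&u_1(x,0)-\lambda&\sim-\frac{\Gamma(3/4)}{4\pi|\beta|^{1/4}}\,\mathcal D\,|x|^{-3/4}&&(\beta x\to-\infty).
\end{align*}
Thus in case (i) the leading velocity deficit on the axis is the same in front of the body as behind it, at every Reynolds number.
\end{remark}

\begin{remark}\label{rem-nondiff}
Given $N>0$ and $\lambda\neq0$, solve case {\rm(ii)} with $\beta=N^2/\lambda$. By \eqref{psi} below we may normalize $\psi$ so that $\psi-\lambda y\to0$. Then $u$ and $\theta=(N/\lambda)(\psi-\lambda y)$ solve the Boussinesq system with $\kappa=0$ and $h=0$, and they satisfy \eqref{inf}. The leading wake now lies entirely upstream.
\end{remark}

\begin{theorem}\label{thm-tow}
Let $\B\ne\emptyset$ and $a=0$, and assume \eqref{data}. For every $\tau\in\R$ there are $\lambda\in\R$ and a $D$-solution of \eqref{mom}--\eqref{inf} with $\mathcal D=\tau$.
\end{theorem}

If $f$, $h$ and $b$ vanish and $\tau\ne0$, Corollary \ref{cor} shows that $\lambda\tau>0$.

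\section{Preparatory results}\label{pre}

\subsection{An embedding lemma}

Fix an even function $J\in C_0^\infty(B_1)$ with $J\ge0$ and $\int J=1$.

\begin{lemma}\label{lem-emb}
Let $g\in H^1(\R^2)$, let $\Gamma\subset\R^2$ be open or empty, and put $\Gamma'=\Gamma+B_2$. Suppose that $0<E\le M$, that $\|\nabla g\|_2+\|g\|_{2,\Gamma'}\le E$, and that
\begin{equation}
\Big|\int(\partial_xg)\varphi\Big|\le M\big(\|\nabla\varphi\|_{H^2}+\|\varphi\|_{2,\Gamma}\big)\label{hyp}
\end{equation}
for all $\varphi\in C_0^\infty(\R^2)$. Then $\|g\|_6\le CE^{2/3}M^{1/3}$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $G=J*g$. Since $\|g-G\|_6\le C\|g-G\|_{H^1}\le CE$, it suffices to estimate $G$. Let $H(x)=\|G(x,\cdot)\|_{L^2(\R)}$. As $G\in H^1$, the number $S=\sup H$ is finite, and
\begin{equation}
|H(x)-H(x')|\le E|x-x'|^{1/2}.\label{holder}
\end{equation}
Fix $x_0\in\R$ and put $L=M/E$. Let $\sigma(x)$ equal $0$ for $x\le x_0$, equal $1$ for $x\ge x_0+L$, and be affine in between. By density, \eqref{hyp} holds for $\varphi=J*(\sigma G)\in H^3$. For this function,
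\[
\int(\partial_xg)\varphi=\int\sigma G\,\partial_xG=-\frac1{2L}\int_{x_0}^{x_0+L}H^2\,dx,
\]
while
\[
\|\nabla\varphi\|_{H^2}\le C\|\nabla(\sigma G)\|_2\le C(E+SL^{-1/2}),\qquad\|\varphi\|_{2,\Gamma}\le\|g\|_{2,\Gamma'}\le E.
\]
Together with \eqref{holder}, this gives
\[
H(x_0)^2\le\frac2L\int_{x_0}^{x_0+L}H^2\,dx+2E^2L\le C\big(ME+S\sqrt{ME}\big).
\]
Hence $S^2\le CME$. Finally $\sup_y|G(x,y)|^2\le H(x)\|\partial_yG(x,\cdot)\|_{L^2(\R)}$, so that
$\|G\|_6^6\le S^4\|\partial_yG\|_2^2\le CM^2E^4$.
\end{proof}

\subsection{The fundamental solution}

Consider in $\R^2$ the linear system
\begin{equation}
\begin{split}
\lambda\partial_xw-\Delta w+\nabla q-(N\theta+\beta\Psi)e_2&=(G_1,G_2),\qquad w=\nabla^\perp\Psi,\\
\lambda\partial_x\theta-\kappa\Delta\theta+Nw_2&=G_3.
\end{split}\label{lin}
\end{equation}
We write $Z=(w_1,w_2,\theta)$ and $G=(G_1,G_2,G_3)$, and omit the third components in case (ii). Let $k=(\xi,\eta)$ be the Fourier variable, and put $d=|k|^2+i\lambda\xi$ and $d_\kappa=\kappa|k|^2+i\lambda\xi$. After taking the curl of the first equation, \eqref{lin} reads
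\[
(|k|^2d-i\beta\xi)\widehat\Psi-iN\xi\widehat\theta=i(\xi\widehat G_2-\eta\widehat G_1),\qquad
d_\kappa\widehat\theta-iN\xi\widehat\Psi=\widehat G_3.
\]
Elimination gives the differential equation $P(D)Z=\mathbb A(D)G$, where $D=-i\nabla$. In case (i),
\[
P=|k|^2dd_\kappa+N^2\xi^2,\qquad
\mathbb A=\begin{pmatrix}\eta^2d_\kappa&-\xi\eta d_\kappa&-N\xi\eta\\-\xi\eta d_\kappa&\xi^2d_\kappa&N\xi^2\\N\xi\eta&-N\xi^2&|k|^2d\end{pmatrix},
\]
and in case (ii),
\[
P=|k|^2d-i\beta\xi,\qquad\mathbb A=\begin{pmatrix}\eta^2&-\xi\eta\\-\xi\eta&\xi^2\end{pmatrix}.
\]
The polynomial $P$ has no real zero other than $k=0$. In case (ii) its real part is $|k|^4$. In case (i) its imaginary part is $(1+\kappa)\lambda\xi|k|^4$, and $P=\kappa|k|^6+N^2\xi^2$ when $\lambda\xi=0$.

Let $K$ be the inverse Fourier transform of $\mathbb A/P$, and let $K^{(2)}$ be its second row. We use the majorants
\[
\gamma_s(z)=|z|^{-1}\quad(|z|\le1),\qquad\gamma_s(z)=\rho(z)^{-s}\quad(|z|>1).
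\]
Since $m\ge3$, we have
\begin{equation}
\gamma_m\in L^{10/7}(\R^2),\qquad\gamma_{2m-1}\in L^1(\R^2).\label{sum}
\end{equation}

\begin{lemma}\label{lem-ker}
The kernel $K$ and its gradient are locally integrable, and
\begin{equation}
\begin{gathered}
|K|\le C\gamma_{m-1},\qquad|\partial_yK|\le C\gamma_m,\qquad|K^{(2)}|\le C\gamma_{2m-2},\\
|\partial_xK|+|\nabla K^{(2)}|\le C\gamma_{2m-1}.
\end{gathered}\label{ker}
\end{equation}
Moreover $K=K_0+O(\rho^{-m})$ as $\rho\to\infty$, where in cases {\rm(i)} and {\rm(ii)}, respectively,
\[
K_0=\begin{pmatrix}\sqrt\kappa\,U&0&V\\0&0&0\\-V&0&U/\sqrt\kappa\end{pmatrix},\qquad
K_0=\begin{pmatrix}U&0\\0&0\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Give $\xi$ the weight $m$ and $\eta$ the weight $1$. The part of $P$ of lowest weight is
\[
P_0=\kappa\eta^6+N^2\xi^2\quad\text{in case (i)},\qquad P_0=\eta^4-i\beta\xi\quad\text{in case (ii)}.
\]
Its weight is $\ell=6$ or $\ell=4$. Thus $|P|\ge c\rho(k)^\ell$ on bounded sets. Also $P$ has degree $\ell$, and $|P|\ge c|k|^\ell$ for $|k|\geq1$.

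Let $Q$ be a polynomial of degree at most $\ell-1$ whose monomials have weight at least $\ell+\mu$, where $\mu\ge-2$. On bounded sets,
\begin{equation}
|\partial_\xi^r\partial_\eta^s(Q/P)|\le C_{r,s}\,\rho(k)^{\mu-mr-s}.\label{symb}
\end{equation}
Use a smooth partition of unity, generated by the dilations $(\xi,\eta)\mapsto(2^m\xi,2\eta)$, to split $Q/P$ into pieces supported where $\rho(k)\simeq2^{-j}$, $j\ge0$, and a remainder that vanishes near $0$. By scaling and integration by parts, the $j$-th piece has an inverse transform bounded by
\begin{equation}
C_\nu\,2^{-j(\mu+m+1)}\big(1+2^{-j}\rho(z)\big)^{-\nu}\qquad\text{for every }\nu.\label{piece}
\end{equation}
The sum over $j\geq0$ is at most $C(1+\rho)^{-(\mu+m+1)}$. The remainder is a standard symbol of order $-1$. Its inverse transform is $O(|z|^{-1})$ near $0$ and decreases rapidly \cite[Chapter VI, \S4]{St}. So the inverse transform of $Q/P$ is bounded by $C\gamma_{\mu+m+1}$.

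All entries of $\mathbb A$ have degree at most $\ell-2$ and admit $\mu=-2$. Those of the second row admit $\mu=m-3$. Multiplication by $\eta$ raises $\mu$ by $1$, and multiplication by $\xi$ raises it by $m$. This proves \eqref{ker}.

Let $\mathbb A_0$ be the part of $\mathbb A$ of weight $\ell-2$, and let $K_0$ be the inverse transform of $\mathbb A_0/P_0$. By homogeneity, the pieces of this symbol obey \eqref{piece} with $\mu=-2$ for all $j\in\mathbb Z$, and derivatives obey the analogous bounds. Hence $K_0$ is smooth outside the origin, and the pieces with $j<0$ have a rapidly decreasing sum. On bounded sets, $\mathbb A/P-\mathbb A_0/P_0$ obeys \eqref{symb} with $\mu=-1$. Therefore $K-K_0=O(\rho^{-m})$.

To compute $K_0$ we invert first in $\xi$. For $t>0$, the inverse transforms of
\[
\frac1{\xi^2+t^2},\qquad\frac\xi{\xi^2+t^2},\qquad\frac1{t-i\beta\xi}
\]
are $e^{-t|x|}/(2t)$, $\frac i2(\sgn x)e^{-t|x|}$ and $|\beta|^{-1}e^{-t|x/\beta|}\mathbf 1_{\{\beta x<0\}}$. We take $t=\sqrt\kappa|\eta|^3/N$ in case (i) and $t=\eta^4$ in case (ii). Inverting in $\eta$ then gives \eqref{prof1} and \eqref{prof2}.
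\end{proof}

\section{From the Dirichlet integral to an $L^6$ estimate}\label{six}

We consider two situations together.

If $R<\infty$, let $(u,\theta)$ be a smooth solution of the truncated problem. We extend $w=u-\lambda e_1$ and $\theta$ by zero outside $B_R$, and into $\B$ in any way such that $w,\theta\in H^1(\R^2)$ and $\dv w=0$. We put $\Gamma=\{R-2<|z|<R\}$.

If $R=\infty$, let $(u,\theta)$ be a $D$-solution. We extend $\psi$ and $\theta$ smoothly into $\B$, and put $w=u$ and $\Gamma=\emptyset$.

In both situations we set
\[
E=1+\|\nabla w\|_2+\|\nabla\theta\|_2,\qquad[u]_Y=\sup_{z\in Y}\|u\|_{6,B_1(z)}\quad(Y\subset\R^2).
\]
Integration along radii from $\partial B_R$ shows that
\begin{equation}
\|w\|_{2,\Gamma'}+\|\theta\|_{2,\Gamma'}\le CE.\label{layer}
\end{equation}

\begin{lemma}\label{lem-eq}
For all $\varphi\in C_0^\infty(\R^2)$,
\begin{align}
\Big|\int w_2\varphi\Big|&\le C\Big(E\big(1+[u]_{\supp\varphi}\big)+\|w\|_{2,B_{R_0}}\Big)\|\varphi\|_{H^2},\label{w2}\\
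\Big|\int(\partial_x\theta)\varphi\Big|&\le CE\big(1+[u]_{\R^2}\big)\big(\|\nabla\varphi\|_{H^1}+\|\varphi\|_{2,\Gamma}\big).\label{thx}
\end{align}
The constant $C$ does not depend on $R$, on $\lambda$, or on the solution.
\end{lemma}

\begin{proof}
Cover $\supp\varphi$ by unit disks centred in it, with bounded overlap. H\"older's inequality and $H^1\subset L^3$ on each disk give
\begin{equation}
\|u\varphi\|_2\le C[u]_{\supp\varphi}\|\varphi\|_{H^1}.\label{prod}
\end{equation}
Let $\chi_0$ be a fixed smooth function that vanishes near $\overline\B$ and equals $1$ outside $B_{R_0}$. Let $\chi_R$ equal $1$ on $B_{R-2}$ and vanish outside $B_{R-1}$, with derivatives bounded independently of $R$. Put $\chi_\infty=1$ and $\chi=\chi_0\chi_R$. By \eqref{layer},
\[
\Big|\int w_2(1-\chi)\varphi\Big|\le C\big(E+\|w\|_{2,B_{R_0}}\big)\|\varphi\|_2.
\]
In case (i), equation \eqref{heat} gives
\[
N\int w_2\chi\varphi=\int(h-u\cdot\nabla\theta)\chi\varphi-\kappa\int\nabla\theta\cdot\nabla(\chi\varphi),
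\]
and \eqref{w2} follows from \eqref{prod}.

Next let $\Phi\in C_0^\infty(B_R)$ be constant near $\overline\B$. Then $v=\nabla^\perp\Phi$ has compact support in $\Omega_R$. Testing \eqref{mom} with $v$ and using \eqref{prod}, we obtain
\begin{equation}
\begin{split}
\Big|\int(N\partial_x\theta-\beta w_2)\Phi\Big|&=\Big|\int\nabla w:\nabla v+\int(u\cdot\nabla w-f)\cdot v\Big|\\
&\le CE\big(1+[u]_{\supp v}\big)\|\nabla\Phi\|_{H^1}.
\end{split}\label{curl}
\end{equation}
In case (ii) the choice $\Phi=\chi\varphi$ proves \eqref{w2}, and \eqref{thx} is trivial. In case (i) we choose $\Phi=\chi\varphi+(1-\chi_0)c$, where $c$ is the mean of $\varphi$ over $B_{R_0}$. Poincar\'e's inequality on $B_{R_0}$ gives
\[
\|\nabla\Phi\|_{H^1}+\|\Phi-\varphi\|_{2,B_R}\le C\big(\|\nabla\varphi\|_{H^1}+\|\varphi\|_{2,\Gamma}\big).
\]
Since $\theta=0$ outside $B_R$, \eqref{curl} implies \eqref{thx}.
\end{proof}

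We will combine \eqref{w2} with the identity
\begin{equation}
\partial_xw=(-\partial_yw_2,\ \partial_xw_2).\label{dx}
\end{equation}

\begin{proposition}\label{prop-six}
Let $R<\infty$ and $X=\|w\|_6+\|\theta\|_6$. Then
\begin{equation}
X\le CE\,(1+|\lambda|+X)^{1/3},\label{key}
\end{equation}
where $C$ does not depend on $R$, on $\lambda$, or on the solution.
\end{proposition}

\begin{proof}
We have $[u]_{\R^2}+\|w\|_{2,B_{R_0}}\le C(|\lambda|+X)$. By Lemma \ref{lem-eq} and \eqref{dx}, each of $w_1,w_2,\theta$ satisfies \eqref{hyp} with $M=CE(1+|\lambda|+X)$. In view of \eqref{layer}, Lemma \ref{lem-emb} applies.
\end{proof}

\begin{proposition}\label{prop-lim}
For every $D$-solution there are $\lambda,\theta_\infty\in\R$ such that $u-\lambda e_1$ and $\theta-\theta_\infty$ belong to $L^6(\Omega)$ and tend to zero uniformly at infinity.
\end{proposition}

\begin{proof}
Constants in this proof may depend on the solution.

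\emph{Step 1: $[u]_{\R^2}<\infty$.} For a function $\alpha$ put $\alpha_j(x,y)=8^{-j}\alpha(4^{-j}x,2^{-j}y)$, and let $u^j=J_j*u$ for $j\geq0$. Since $J_1-J_0$ has integral zero, it equals $\partial_x\alpha+\partial_y\alpha'$ for some $\alpha,\alpha'\in C_0^\infty(\R^2)$. By scaling,
\[
u^{j+1}-u^j=4^j\alpha_j*\partial_xu+2^j\alpha'_j*\partial_yu.
\]
Here $\|\alpha_j'\|_2\le C2^{-3j/2}$ and $\|\nabla\alpha_j\|_{H^2}\le C2^{-5j/2}$. As $\nabla u\in L^2$, Poincar\'e's inequality along chains of doubling disks gives $[u]_{B_{C4^j}(z)}\le C(1+j+|u^0(z)|)$. Hence \eqref{dx} and \eqref{w2} yield
\begin{equation}
|u^{j+1}(z)-u^j(z)|\le C2^{-j/2}\big(1+j+|u^0(z)|\big).\label{tele}
\end{equation}
So $u^j(z)$ converges. Its limit does not depend on $z$, because $\|\nabla u^j\|_\infty\le C2^{-3j/2}$. For fixed $j_0$, Poincar\'e's inequality gives $|u^{j_0}-u^0|\le C(j_0)$. We sum \eqref{tele} over $j\ge j_0$, with $j_0$ so large that the total coefficient of $|u^0(z)|$ is at most $1/2$. It follows that $u^0$ is bounded, and hence $[u]_{\R^2}<\infty$.

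\emph{Step 2: summability.} Let $g$ be one of $u_1,u_2,\theta$. By Step 1, Lemma \ref{lem-eq} and \eqref{dx}, $g$ satisfies \eqref{hyp} with $\Gamma=\emptyset$ and some finite $M$. The functions $g-J_j*g$ lie in $H^1$, satisfy \eqref{hyp} with $2M$, and have gradients bounded in $L^2$. By Lemma \ref{lem-emb} they are bounded in $L^6$. Any weak limit has the same gradient as $g$, so $g$ is a constant plus an $L^6$ function. For $g=u_2$ the constant is zero, since $J_j*u_2\to0$ by \eqref{w2}.

\emph{Step 3: uniform convergence.} Put $Z=(u-\lambda e_1,\theta-\theta_\infty)$ and consider $B_2(z)$ for large $|z|$. Modulo a gradient, the force $(N\theta+\beta\psi)e_2$ equals
\[
\big(N(\theta-\theta_\infty)+\beta(\psi-\lambda y-c)\big)e_2,
\]
where $c$ is the mean of $\psi-\lambda y$ over this disk. This field, as well as $u\cdot\nabla Z$ and $u_2$, tends to zero in $L^{3/2}(B_2(z))$ as $|z|\to\infty$. Also $\|Z\|_{H^1(B_2(z))}\to0$. The interior estimates for the Stokes system \cite[Section IV.4]{Ga} and for the Laplacian give $\|Z\|_{W^{2,3/2}(B_1(z))}\to0$. Hence $Z(z)\to0$.
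\end{proof}

\section{Proof of Theorem \ref{thm-ex}}\label{pr1}

We use the Leray-Hopf extension \cite[Section IX.4]{Ga}. By \eqref{data}, $a-\lambda e_1$ is the trace of $\nabla^\perp\Lambda_0$ for a smooth function $\Lambda_0$. Multiplying $\Lambda_0$ by Hopf's cut-off function, we obtain for each $\varepsilon>0$ a function $\Lambda\in C_0^\infty(B_{R_0})$ such that $A=\nabla^\perp\Lambda$ equals $a-\lambda e_1$ on $\partial\Omega$ and
\begin{equation}
\big\||A||v|\big\|_{2,\Omega}\le\varepsilon\|\nabla v\|_{2,\Omega_{R_0}}\qquad\text{whenever }v|_{\partial\Omega}=0.\label{hopf}
\end{equation}
Under the Dirichlet condition for $\theta$, we extend $b$ to a smooth function $T$ supported so close to $\partial\Omega$ that \eqref{hopf} holds for $T$ as well. Under the Neumann condition we put $T=0$.

Write $w=A+v$ and $\theta=T+\vartheta$, where $v\in H_0^1(\Omega_R)$ is solenoidal. After extension by zero, $v=\nabla^\perp\phi$ with $\phi\in H_0^2(B_R)$. We may take $\psi=\lambda y+\Lambda+\phi$, since an additive constant only changes the pressure.

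Test \eqref{mom} with $v$ and \eqref{heat} with $\vartheta$, and add. The terms $\pm N\int_\Omega\vartheta v_2$ cancel. Also $\int yv_2=0$ and $\int\phi v_2=-\int\phi\,\partial_x\phi=0$. The result is
\begin{align*}
\|\nabla v\|_{2,\Omega}^2+\kappa\|\nabla\vartheta\|_{2,\Omega}^2
&=\int_\Omega\big(A\cdot(u\cdot\nabla v)+Tu\cdot\nabla\vartheta-\nabla A:\nabla v-\kappa\nabla T\cdot\nabla\vartheta\big)\\
&\quad+\int_\Omega\big((NT+\beta\Lambda)v_2+f\cdot v+(h-NA_2)\vartheta\big),
\end{align*}
with the additional term $\int_{\partial\Omega}b\vartheta\,ds$ under the Neumann condition. Since $u=\lambda e_1+A+v$, the quadratic terms on the right are at most $\varepsilon\|\nabla v\|_{2,\Omega}(\|\nabla v\|_{2,\Omega}+\|\nabla\vartheta\|_{2,\Omega})$. We fix $\varepsilon$ small and obtain
\begin{equation}
\|\nabla(v,\vartheta)\|_{2,\Omega}^2\le C\big(\|\nabla(v,\vartheta)\|_{2,\Omega}+\|(v,\vartheta)\|_{2,\Omega_{R_0}}\big),\label{energy}
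\end{equation}
with $C$ independent of $R$.

The same computation holds for Galerkin approximations. For fixed $R$, Poincar\'e's inequality on $\Omega_R$ turns it into a coercivity estimate. Brouwer's theorem and compactness then give a weak solution of the truncated problem in the usual way \cite[Section IX.3]{Ga}. It is smooth by elliptic regularity.

Now take any smooth solution of the truncated problem. We extend $w$ into $\B$ by $A$. We extend $\theta$ so that $\|\nabla\theta\|_2\le C\|\nabla\theta\|_{2,\Omega}$, by applying a Sobolev extension operator to $\theta$ minus its mean over $\Omega_{R_0}$. In the notation of Section \ref{six}, \eqref{energy} and \eqref{key} give
\begin{equation}
E^2\le C(E+X),\qquad1+X\le CE^{3/2}.\label{close}
\end{equation}
Hence $E^2\le CE^{3/2}$. So $E$ and $X$ are bounded independently of $R$, which is \eqref{unif}.

Along a subsequence $R\to\infty$, the solutions converge weakly in $H^1_{\rm loc}(\overline\Omega)$ and strongly in $L^4_{\rm loc}(\overline\Omega)$. Their stream functions converge too, once they are normalized to have mean zero on $\Omega_{R_0}$. The limit is a weak, hence smooth, solution of \eqref{mom}--\eqref{bc}, and it satisfies \eqref{unif} on $\Omega$. The constants in Proposition \ref{prop-lim} must therefore be the prescribed $\lambda$ and $0$. This proves \eqref{inf}. \hfill$\Box$

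\section{Proof of Theorem \ref{thm-wake}}\label{pr2}

Let $\lambda$ and $\theta_\infty$ be given by Proposition \ref{prop-lim}. Replacing $\theta$ by $\theta-\theta_\infty$ and $p$ by $p-N\theta_\infty y$, we may assume $\theta_\infty=0$. This does not change $\mathcal M$ or $\mathcal H$. Extend
\[
\Psi=\psi-\lambda y,\qquad q=p-\beta\lambda y^2/2,\qquad\theta
\]
smoothly into $\B$, and put $w=\nabla^\perp\Psi$ and $Z=(w,\theta)\in L^6\cap L^\infty$. Then \eqref{lin} holds in $\R^2$ with
\[
G=F-\partial_x(w_1Z)-\partial_y(w_2Z),
\]
where $F\in C_0^\infty(B_{R_0})$ equals $(f,h)$ in $\Omega$.

\subsection{Integral representation}

We claim that
\begin{equation}
Z=K*F-\partial_xK*(w_1Z)-\partial_yK*(w_2Z).\label{rep}
\end{equation}
Indeed $w_jZ\in L^3\cap L^\infty$, so the right side lies in $L^{30}$ by \eqref{sum}, \eqref{ker} and Young's inequality. The difference of the two sides is annihilated by $P(D)$. Its Fourier transform is thus supported at the origin, so it is a polynomial. Being in $L^{30}$, it vanishes. The second row of \eqref{rep} gives
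\begin{equation}
|w_2|\le C(1+\rho)^{2-2m}+C\gamma_{2m-1}*|Z|^2.\label{row2}
\end{equation}

We also have
\begin{equation}
\int F_1=\mathcal M,\qquad\int F_3=\mathcal H.\label{means}
\end{equation}
To see this, note that with $u=\lambda e_1+w$,
\[
F_1=\dv(u_1u+qe_1-\nabla u_1),\qquad F_3=\dv\big((\theta+Ny)u-\kappa\nabla\theta\big).
\]
Integrating over $\B$, whose outer normal is $-n$, and using \eqref{gy}, we obtain the boundary terms in \eqref{MH}.

\subsection{Decay and the leading term}

Suppose that $Z\in L^r$ with $r\in\{6,5\}$. By \eqref{row2} and \eqref{sum}, $w_2\in L^{r/2}$, and so $w_2Z\in L^{r/3}$. By Young's inequality the last term of \eqref{rep} belongs to $L^{\tilde r}$, where
\[
\frac1{\tilde r}=\frac3r-\frac3{10}.
\]
The other two terms lie in $L^{r/2}\cap L^\infty\subset L^{\tilde r}$. Since $r=6$ gives $\tilde r=5$, and $r=5$ gives $\tilde r=10/3$, we conclude that $Z\in L^{10/3}$.

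Put $S(t)=\sup_{\rho(z)\ge t}|Z(z)|$. By \eqref{rep},
\[
|Z|\le C(1+\rho)^{1-m}+C\gamma_m*|Z|^2.
\]
For large $t$ and $\rho(z)\geq t$, we split the convolution according to whether $\rho(z')<t/2$ or not. In the first part $\rho(z-z')\ge t/2$. In the second we use $\gamma_m\in L^{10/7}$. This yields
\begin{equation}
S(t)\le Ct^{1-m}+Ct^{-m}\int_{\rho<t}|Z|^2+C\|Z\|_{10/3,\{\rho\geq t/2\}}\,S(t/2).\label{iter}
\end{equation}
The coefficient of $S(t/2)$ tends to zero. Hence, if the first two terms are $O(t^{-s})$, iteration over dyadic $t$ gives $S(t)=O(t^{-s})$.

By H\"older's inequality the integral in \eqref{iter} is $O(t^{2(m+1)/5})$, so $s=7/5$ is admissible. If $s$ is admissible and $2s\ne m+1$, the integral is $O(1+t^{m+1-2s})$. Then $\min\{m-1,2s-1\}$ is admissible. After at most three such steps we reach
\begin{equation}
|Z|\le C(1+\rho)^{1-m}.\label{decay}
\end{equation}

We now split the convolutions at $\rho(z')=\rho(z)/2$. Since $2m-2\ge m+1$, we have $\int_{\rho<t}|Z|^2=O(\log t)$, and hence
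\[
\gamma_{2m-1}*|Z|^2=O(\rho^{1-2m}\log\rho)+O(\rho^{2-2m})=O(\rho^{2-2m}).
\]
By \eqref{row2}, $u_2=O(\rho^{2-2m})$. The second term of \eqref{rep} has the same bound. It follows that $w_2Z=O(\rho^{3-3m})$, which is integrable. Using $\int_{\rho<t}\gamma_m=O(t)$, we find
\[
\gamma_m*|w_2Z|=O(\rho^{-m})+O(\rho^{4-3m})=O(\rho^{-m}).
\]
Finally, Lemma \ref{lem-ker} and the mean value theorem give $K*F=K_0\int F+O(\rho^{-m})$. Therefore
\[
Z=K_0\int F+O(\rho^{-m}).
\]
In view of \eqref{means}, this is the assertion. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

Any two points of $\{t\le\rho\le2t\}$ can be joined within $\{\rho\ge t\}$ by a bounded number of horizontal segments of length $O(t^m)$ and vertical segments of length $O(t)$. By the bounds on $w_2$ and $w_1$, the oscillation of $\Psi$ on this set is $O(t^{2-m})$. So $\Psi$ has a limit at infinity, which we subtract. Then
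\begin{equation}
|\Psi|\le C(1+\rho)^{2-m}.\label{psi}
\end{equation}

Let $\zeta(z)=\zeta_0(z/t)$, where $\zeta_0\in C_0^\infty(B_2)$ equals $1$ on $B_1$. We test \eqref{mom} with $\nabla^\perp(\zeta\Psi)=\zeta w+\Psi\nabla^\perp\zeta$ and \eqref{heat} with $\zeta\theta$, and add. On $\partial\Omega$ we have $u=0$ and $w=-\lambda e_1$, so the viscous, pressure and diffusion terms there give the right side of \eqref{en}. The terms $\pm N\int_\Omega\zeta\theta w_2$ cancel. On each component of $\partial\Omega$ the function $\Psi$ depends on $y$ only, so \eqref{gy} gives
\[
\int_\Omega\Psi\,\partial_x(\zeta\Psi)=\frac12\int_\Omega\Psi^2\partial_x\zeta.
\]
By \eqref{decay} and \eqref{psi}, the terms that contain derivatives of $\zeta$ are bounded by
\[
C\|\nabla Z\|_{2,\{|z|>t\}}+\frac Ct\int_{B_{2t}}(1+\rho)^{-2}
\le C\|\nabla Z\|_{2,\{|z|>t\}}+Ct^{-1/m}.
\]
Letting $t\to\infty$ proves \eqref{en}. If $b=0$, the boundary integral in \eqref{en} vanishes. For $\lambda=0$ this forces $u=0$ and $\theta=0$. For $\lambda\ne0$ and $\B\ne\emptyset$ the field $u$ is not constant, so $\lambda\mathcal D>0$. \hfill$\Box$

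\section{Proof of Theorem \ref{thm-tow}}\label{pr3}

As in Weinberger's work on steady fall \cite{We}, we describe the fluid and the body by a single velocity field. Let
\[
\mathcal V_R=\{v\in H_0^1(B_R)^2;\ \dv v=0,\ v=-\lambda_ve_1\text{ in }\B\text{ for some }\lambda_v\in\R\}.
\]
Note that $|\lambda_v|\le C\|v\|_{2,\B}$. For $w\in\mathcal V_R$ put $u=w+\lambda_we_1$, and write $w=\nabla^\perp\Psi$ with $\Psi\in H_0^2(B_R)$. We seek $w\in\mathcal V_R$ and $\theta=T+\vartheta$, with $T$ as in Section \ref{pr1}, such that \eqref{heat} holds weakly with its boundary conditions and
\begin{equation}
\int_\Omega\big(\nabla w:\nabla v+(u\cdot\nabla w-f)\cdot v-(N\theta+\beta\Psi)v_2\big)=\tau\lambda_v\qquad\text{for all }v\in\mathcal V_R.\label{mono}
\end{equation}
Integration by parts shows that this is the truncated problem with $a=0$ and $\lambda=\lambda_w$, together with the condition $\mathcal D=\tau$.

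Test with $(w,\vartheta)$. The convective term in \eqref{mono} vanishes because $u=0$ on $\partial\Omega$. The $\beta$-term vanishes because $w_2=0$ in $\B$. The terms $\pm N\int_\Omega\vartheta w_2$ cancel, and $\|Tu\|_{2,\Omega}\le\varepsilon\|\nabla w\|_2$ by \eqref{hopf}. Hence
\[
\|\nabla(w,\vartheta)\|_{2,\Omega}^2\le C\big(\|\nabla(w,\vartheta)\|_{2,\Omega}+\|w\|_{2,B_{R_0}}+\|\vartheta\|_{2,\Omega_{R_0}}\big).
\]
As before, the Galerkin method gives a smooth solution for each $R$, and $E^2\le C(E+X)$. The constant in \eqref{key} does not depend on $\lambda$, and $|\lambda_w|\le CX$. So \eqref{close} holds again, and $E$, $X$ and $\lambda_w$ are bounded independently of $R$.

Along a subsequence $\lambda_w\to\lambda$. As in Section \ref{pr1}, the solutions converge to a $D$-solution of \eqref{mom}--\eqref{inf}. Identity \eqref{mono} passes to the limit for each fixed $v$, and a choice with $\lambda_v\neq0$ gives $\mathcal D=\tau$. \hfill$\Box$

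\begin{thebibliography}{99}

\bibitem{Am} C. J. Amick, On Leray's problem of steady Navier-Stokes flow past a body in the plane, \emph{Acta Math.} \textbf{161} (1988), 71--130.

\bibitem{FS} R. Finn and D. R. Smith, On the stationary solutions of the Navier-Stokes equations in two dimensions, \emph{Arch. Rational Mech. Anal.} \textbf{25} (1967), 26--39.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GW} D. Gilbarg and H. F. Weinberger, Asymptotic properties of steady plane solutions of the Navier-Stokes equations with bounded Dirichlet integral, \emph{Ann. Scuola Norm. Sup. Pisa} (4) \textbf{5} (1978), 381--404.

\bibitem{GS} A. E. Gill and R. K. Smith, On similarity solutions of the differential equation $\psi_{zzzz}+\psi_x=0$, \emph{Proc. Cambridge Philos. Soc.} \textbf{67} (1970).

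\bibitem{GKR} J. Guillod, M. Korobkov and X. Ren, Existence and uniqueness for plane stationary Navier-Stokes flows with compactly supported force, \emph{Comm. Math. Phys.} \textbf{397} (2023); arXiv:2111.11042.

\bibitem{Ja} G. S. Janowitz, On wakes in stratified fluids, \emph{J. Fluid Mech.} \textbf{33} (1968).

\bibitem{KPR} M. Korobkov, K. Pileckas and R. Russo, On convergence of arbitrary $D$-solution of steady Navier-Stokes system in 2D exterior domains, \emph{Arch. Ration. Mech. Anal.} \textbf{233} (2019); arXiv:1802.04656.

\bibitem{KR} M. Korobkov and X. Ren, Leray's plane stationary solutions at small Reynolds numbers, \emph{J. Math. Pures Appl.} \textbf{158} (2022); arXiv:2105.08898.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Le} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, \emph{J. Math. Pures Appl.} \textbf{12} (1933), 1--82.

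\bibitem{Li} E. J. List, Laminar momentum jets in a stratified fluid, \emph{J. Fluid Mech.} \textbf{45} (1971).

\bibitem{Lo1} R. R. Long, The motion of fluids with density stratification, \emph{J. Geophys. Res.} \textbf{64} (1959).

\bibitem{Lo2} R. R. Long, Velocity concentrations in stratified fluids, \emph{J. Hydraul. Div. ASCE} \textbf{88} (1962).

\bibitem{RSL} G. E. Robertson, J. H. Seinfeld and L. G. Leal, Wakes in stratified flow past a hot or cold two-dimensional body, \emph{J. Fluid Mech.} \textbf{75} (1976).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.

\bibitem{Wa} K. Watanabe, Stationary Navier-Stokes equations around a uniform flow on the whole plane: Existence, uniqueness, and asymptotic stability, arXiv:2612.41203.

\bibitem{We} H. F. Weinberger, On the steady fall of a body in a Navier-Stokes fluid, \emph{Proc. Sympos. Pure Math.} \textbf{23}, Amer. Math. Soc., 1973.

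\bibitem{Yu} V. I. Yudovich, Eleven great problems of mathematical hydrodynamics, \emph{Mosc. Math. J.} \textbf{3} (2003), 711--737.

\bibitem{Zh} G. Zhang, An energy criterion for far-field matching of Leray's steady plane flows, arXiv:2612.42065.

\end{thebibliography}
\end{document}
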